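\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{m\mathcal{M}^{2\bullet}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Psn}{\mathbb{P}_{\mathrm{Snake}}}
\newcommand{\Psp}{\mathbb{P}^{2\bullet}_{\mathrm{Sphere}}}

\title{The circle in the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Jacob, Kolesnik and Miermont proved that the Brownian snake is, up to time reversal, a measurable function of the doubly marked Brownian sphere that it encodes. We give a short proof. The snake defines two tree pseudometrics on the circle of times. Each can be read from the sphere at almost every pair of points, and their sum is a true metric. This recovers the circle with its Lebesgue measure, and hence the snake. The proof uses no planar topology, no orientation, and no description of the cut locus.
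\end{abstract}

\section{Introduction}

The \emph{Cori--Vauquelin--Schaeffer (CVS) bijection} \cite{CV,Sch} builds a planar quadrangulation out of a plane tree with integer labels. In the continuum, the tree becomes Aldous' \emph{continuum random tree} (CRT) \cite{Ald}, the labels become a Brownian motion indexed by the CRT, and the two are encoded together by the \emph{Brownian snake} \cite{LG93}. The analogous construction then produces the \emph{Brownian sphere}, which Le Gall \cite{LG13} and Miermont \cite{Mie13} identified as the scaling limit of random quadrangulations.

Angel, Jacob, Kolesnik and Miermont \cite{AJKM} showed that the continuum construction can be inverted, as the discrete one can. Our aim is to give a simpler proof of their result.

\begin{thm}[\cite{AJKM}]\label{T_main}
Mark the Brownian sphere $(X,d,\mu)$ with two independent samples $x^0,x^1$ from $\mu$. There is a labeled $\R$-tree, depending measurably on $(X,d,\mu,x^0,x^1)$, which is distributed as the CRT with Brownian labels, and whose image under the continuum CVS mapping is almost surely $(X,d,\mu,x^0,x^1)$.
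\end{thm}

Here the labeled tree is specified by a pair of coding functions. The precise statement, which recovers these functions themselves, is Theorem~\ref{T_precise} below.

\subsection{The construction}\label{S_outline}

The snake is a pair $(\be,Z)$ of functions on the circle $\bS=\R/\mathbb{Z}$. Each codes a tree, through a pseudometric $d_\be$ or $d_Z$ on $\bS$. It is known that no two distinct times are identified in both trees. In other words,
\[
d_\be+d_Z \text{ is a metric on } \bS .
\]
This is the observation on which the proof rests. Once the two tree distances are known, so is the topology of the circle, and there is no need to look for a planar order in the sphere. The inverse is obtained as follows.

\begin{enumerate}[nosep]
\item Give each $x\in X$ the label $\ell(x)=d(x,x^1)-d(x^0,x^1)$, and sample independent points $y_1,y_2,\ldots$ from $\mu$.
\item Follow the geodesics from $y_i$ and $y_j$ towards $x^1$ until they meet. The total length traveled is the $d_Z$-distance.
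\item A single arc joins $y_i$ to $y_j$ without touching the tree of geodesics towards $x^1$. The quadratic variation of $\ell$ along it is the $d_\be$-distance.
\item Complete $\{y_1,y_2,\ldots\}$ for the sum of these two distances. The result is a circle, on which the $y_i$ equidistribute.
\item Parametrize this circle by mass, starting from the point above $x^0$. Then $Z$ is the label, and $\be$ is the $d_\be$-distance from the starting point. The two directions of travel give the snake and its time reversal.
\end{enumerate}

\subsection{Earlier work}

The proof in \cite{AJKM} starts from Le Gall's classification \cite{LG10} of all geodesics to $x^1$, which identifies the cut locus with the skeleton of the CRT. One separation lemma then characterizes the branches of the CRT, and a second shows that a branch of each tree together bound the image of a time interval \cite[Lemmas 9(ii) and 10]{AJKM}. Times are recovered as areas of Jordan domains. This uses the homeomorphism of $X$ with the two-sphere \cite{LGP}, and an orientation chosen consistently for all these domains.

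None of these steps is needed here. About geodesics, we use only that the one from a \emph{typical} point to $x^1$ is unique. We keep from \cite{AJKM} the formulation of the theorem, the recovery of $d_Z$ from merging geodesics (which goes back to \cite{LG10,Mie13}), the recovery of lengths in the CRT by quadratic variation, and the use of the Lusin--Souslin theorem. Both proofs rely on the description, from \cite{LG07,LGP}, of which times are identified in the sphere.

Matching two spaces along a random sample is the classical argument for Gromov's reconstruction theorem, due to Vershik; see \cite[Chapter $3\frac12$]{Gro}. In a purely topological setting, Calegari and Loukidou \cite{CL} and Calegari and Gwynne \cite{CG} recover certain sphere-filling curves from their two trees, or from one of them. Their circle is built from a circular order supplied by the embedding in the two-sphere. We do not use their results.

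\subsection{Organization of the paper}

Section~\ref{S_def} gives the definitions and lists the known results that we use. Section~\ref{S_inv} states Theorem~\ref{T_precise} and deduces Theorem~\ref{T_main}. The proof is in Section~\ref{S_proof}.

\section{Snakes, trees and the Brownian sphere}\label{S_def}

We identify $\bS$ with $[0,1]$ with its endpoints glued, and write $\lambda$ for Lebesgue measure on $\bS$.

\subsection{Trees coded by functions}

For a continuous function $u:\bS\to\R$ and $s\neq t$, let
\[
d_u(s,t)=u(s)+u(t)-2\max\Big(\min_I u,\ \min_J u\Big),
\]
where $I,J$ are the two closed arcs with endpoints $s,t$, and let $d_u(s,s)=0$. This is a continuous pseudometric, and the quotient $\cT_u=\bS/\{d_u=0\}$ is a compact $\R$-tree \cite[Theorem 2.1]{DLG}. Let $p_u:\bS\to\cT_u$ be the projection, and let $[[s,t]]_u$ be the segment from $p_u(s)$ to $p_u(t)$. The root $\rho_u$ is the image of any time at which $u$ is minimal, and $p_u(s)$ is at distance $u(s)-\min u$ from it. We put
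\[
A_u=\{s\in\bS:\ d_u(s,t)=0\text{ for some }t\neq s\}.
\]
Every $s\in A_u$ is a \emph{one-sided minimum} of $u$, meaning that $u\geq u(s)$ on some nondegenerate arc with endpoint $s$. We use three elementary facts.

\begin{enumerate}[label=(T\arabic*)]
\item As in any $\R$-tree, the range of a path contains the segment between its endpoints, and an injective path is a parametrization of that segment.
\item Interior points of $[[s,t]]_u$ belong to $p_u(A_u)$. Indeed, by (T1), they have a preimage in each of the two open arcs between $s$ and $t$.
\item If $u\geq u(s)$ on an arc with endpoints $s$ and $r$, then $p_u(s)$ lies on the segment from $\rho_u$ to $p_u(r)$. Indeed, $d_u(s,r)=u(r)-u(s)$.
\end{enumerate}

\subsection{The continuum CVS mapping $\psi$}

Let $\cS$ be the space of pairs $h=(f,g)$ of continuous real functions on $\bS$ that vanish at $0$, with the uniform topology. For $h\in\cS$, let
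\[
d_h(s,t)=\inf\sum_{i=1}^k d_g(s_i,t_i),
\]
the infimum being over all finite chains $s=s_1,t_1,\ldots,s_k,t_k=t$ with $d_f(t_i,s_{i+1})=0$ for $i<k$. Thus $d_h$ is the largest pseudometric that is at most $d_g$ and vanishes wherever $d_f$ does.

Let $X_h=\bS/\{d_h=0\}$. The projection $p_h:\bS\to X_h$ factors through both trees,
\[
p_h=\pi_f\circ p_f=\pi_g\circ p_g,
\]
with $\pi_f:\cT_f\to X_h$ and $\pi_g:\cT_g\to X_h$ continuous. We equip $X_h$ with the measure $\mu_h=(p_h)_*\lambda$ and the points $x_h^0=\pi_f(\rho_f)$ and $x_h^1=\pi_g(\rho_g)$.

Let $\MM$ be the set of compact metric probability spaces with two marked points, modulo isometries that preserve the measure and the marks. It is Polish for the Gromov--Hausdorff--Prokhorov topology; see \cite[Section 6]{Mie09}. The \emph{continuum CVS mapping} is
\[
\psi:\cS\to\MM,\qquad \psi(h)=[X_h,d_h,\mu_h,x_h^0,x_h^1].
\]
Writing $R(h)=h(1-\cdot)$ for the time reversal, the map $t\mapsto 1-t$ shows that $\psi(R(h))=\psi(h)$.

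For completeness, we recall why $\psi$ is Borel, along the lines of \cite{AJKM}. For fixed $s,t,k$, the minimum over chains of length $k$ is lower semicontinuous in $h$, by compactness. Hence $h\mapsto d_h\in C(\bS\times\bS)$ is Borel. The first times at which $f$ and $g$ are minimal are also lower semicontinuous. Finally, the marked quotient depends continuously on the pseudometric and the two marked times, as one sees by matching points with equal time parameters.

\subsection{The Brownian snake and sphere}\label{S_known}

Let $\be$ be a normalized Brownian excursion. Given $\be$, let $Z$ be the continuous centered Gaussian process with $Z_0=0$ and
\begin{equation}\label{E_cov}
\mathbb{E}\big[(Z_s-Z_t)^2\mid\be\big]=d_\be(s,t).
\end{equation}
Almost surely (a.s.), $Z$ factors through the CRT $\cT_\be$. The pair $W=(\be,Z)$ is the \emph{Brownian snake}, and its law $\Psn$ is invariant under $R$. The doubly marked \emph{Brownian sphere} is $\psi(W)$, and its law is denoted by $\Psp$.

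We use the following published results, each of which holds a.s.

\begin{enumerate}[label=(K\arabic*)]
\item $Z$ attains its minimum at a single time \cite[Proposition 2.5]{LGW}.
\item $A_\be\cap A_Z=\varnothing$ \cite[Lemma 3.2]{LGP}.
\item Whenever $d_W(s,t)=0$, there are $s',t'$ such that $d_\be(s,s')=d_Z(s',t')=d_\be(t',t)=0$ \cite[Theorem 3.4]{LG07}.
\item For $\mu_W$-almost every $x$, there is only one geodesic from $x$ to $x^1_W$ \cite[Theorem 1.4]{LG10}.
\end{enumerate}

In \cite{LG07,LG10} the circle is rotated so that $Z$ is minimal at time $0$. The metric in \cite{LG10} is a subsequential limit, later shown to equal $d_W$ \cite{LG13,Mie13}. Uniqueness of typical geodesics was also proved, independently and in a different setting, by Miermont \cite{Mie09}.

\section{The inverse mapping $\phi$}\label{S_inv}

Since $\psi$ does not distinguish $h$ from $R(h)$, an inverse needs one more bit of information. Following \cite{AJKM}, let $s_*\in[0,1]$ be the first time at which $g$ is minimal, let $\epsilon_h=1$ if $s_*\leq 1/2$ and $\epsilon_h=-1$ otherwise, and put
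\[
\overline\psi(h)=(\psi(h),\epsilon_h).
\]
The following is Theorem 4 of \cite{AJKM}.

\begin{thm}\label{T_precise}
There is a Borel mapping $\phi:\MM\times\{\pm1\}\to\cS$ such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item $\overline\psi(\phi(\bX,\epsilon))=(\bX,\epsilon)$ for $\Psp$-almost every $\bX$ and both $\epsilon\in\{\pm1\}$;
\item $\phi(\overline\psi(h))=h$ for $\Psn$-almost every $h$.
\end{enumerate}
\end{thm}

\subsection{The role of the sign}

We check in Lemma~\ref{L_regular} that the unique minimum of $Z$ is a.s.\ at neither $0$ nor $1/2$. For any $h$ whose second coordinate has such a minimum,
\begin{equation}\label{E_flip}
\overline\psi(R(h))=(\psi(h),-\epsilon_h).
\end{equation}

\begin{corollary}\label{C_sign}
Almost surely, $\{\phi(\psi(W),1),\phi(\psi(W),-1)\}=\{W,R(W)\}$. If $\bX$ has law $\Psp$ and $\epsilon$ is an independent uniform sign, then $\phi(\bX,\epsilon)$ has law $\Psn$.
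\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{T_precise}(ii) to $W$ and $R(W)$, and use \eqref{E_flip}. As $W$ and $R(W)$ have the same law, \eqref{E_flip} also shows that $\epsilon_W$ is uniform given $\psi(W)$. So $(\bX,\epsilon)$ has the law of $\overline\psi(W)$, and the second claim follows from (ii).
\end{proof}

\subsection{The role of the marked points}

The Brownian sphere is invariant under re-rooting: if its two marks are replaced by independent samples from its measure, the law is still $\Psp$; see \cite[Section 8]{LG10} and \cite[Section 2]{LG22}. We may therefore realize the marked space $\bX$ of Theorem~\ref{T_main} as $\psi(W)$. The pair $\phi(\bX,1)$ is then a.s.\ either $W$ or $R(W)$. Both code the labeled tree $(\cT_\be,Z)$, and $\psi$ sends both to $\bX$. Thus Theorem~\ref{T_main} follows from Theorem~\ref{T_precise}.

\section{Proof of Theorem~\ref{T_precise}}\label{S_proof}

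We first collect the almost sure properties of the snake that we need. We then show that any pair $h$ with these properties is determined by $\psi(h)$, up to time reversal.

\subsection{Regular snakes}

We need a form of quadratic variation that ignores parametrization. For a continuous path $w:[0,\zeta]\to\R$ and $n\geq1$, let $\tau^n_0=0$, and let $\tau^n_{k+1}$ be the first time after $\tau^n_k$, if any, at which $w$ differs from $w(\tau^n_k)$ by $2^{-n}$. Let $N_n$ be the last $k$ for which $\tau^n_k$ exists, and put
\[
V(w)=\limsup_{n\to\infty}4^{-n}N_n .
\]
Clearly $V$ is unchanged by increasing reparametrizations. If $w$ is a Brownian motion stopped at a fixed time $\zeta>0$, then $V(w)=\zeta$ a.s. Indeed, for the unstopped motion, $\tau^n_k$ is a sum of $k$ independent variables with mean $4^{-n}$ and variance $O(16^{-n})$. By Chebyshev and Borel--Cantelli, $\tau^n_{\lfloor r4^n\rfloor}\to r$ a.s.\ for all rational $r>0$, and it remains to take $r$ on either side of $\zeta$.

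When $g$ factors through $\cT_f$, let $w_{s,t}$ be the path of labels along $[[s,t]]_f$. That is, for $0\leq r\leq d_f(s,t)$, we set $w_{s,t}(r)=g(a)$, where $a\in[0,1]$ is the first time with $d_f(s,a)=r$ and $d_f(a,t)=d_f(s,t)-r$. This is a Borel function of $(h,s,t,r)$.

We call $h=(f,g)\in\cS$ \emph{regular} if:
\begin{enumerate}[label=(R\arabic*)]
\item $f\geq0$, the function $g$ factors through $\cT_f$, and $g$ attains its minimum at a single time $s_*\notin\{0,1/2\}$;
\item $A_f\cap A_g=\varnothing$, and $d_h(s,t)=0$ only if $d_f(s,t)=0$ or $d_g(s,t)=0$;
\item $A_f\cup A_g$ is $\lambda$-null and does not contain $0$;
\item for almost every $t$, there is only one geodesic from $p_h(t)$ to $x_h^1$;
\item $V(w_{s,t})=d_f(s,t)$ for almost every $(s,t)$.
\end{enumerate}

\begin{lemma}\label{L_regular}
The Brownian snake is a.s.\ regular.
\end{lemma}

\begin{proof}
Property (R4) is (K4). For (R2), take $s',t'$ as in (K3). If $s'=t'$, then $d_\be(s,t)=0$. Otherwise $s',t'\in A_Z$, so (K2) forces $s=s'$ and $t=t'$, whence $d_Z(s,t)=0$.

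Fix $s$ and $t$. By \eqref{E_cov}, conditionally on $\be$, the path $w_{s,t}-Z_s$ is a Brownian motion of duration $d_\be(s,t)$. Fubini's theorem gives (R5).

Now fix $t\in\bS$. Almost surely $t\notin A_\be$. For $t=0$, this is because $\be>0$ elsewhere, and for $t\neq0$ it is because $\be$, like Brownian motion, a.s.\ has no one-sided minimum at a given time. Suppose that $t$ is a one-sided minimum of $Z$, and choose a rational $q\neq t$ in the corresponding arc. By (T1), the path $w_{t,q}$ never goes below its starting value, although its duration $d_\be(t,q)$ is positive. For each $q$, this has probability zero. So a.s.\ $t$ is not a one-sided minimum of $Z$, and in particular $t\notin A_Z$ and $t\neq s_*$. With (K1) and Fubini's theorem, this gives (R1) and (R3).
\end{proof}

\subsection{The two trees in the sphere}

In this subsection and the next, we fix a regular $h=(f,g)$ and drop the subscript $h$ from $X,d,p,x^0,x^1$.

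By (R1), the pseudometric $|g(s)-g(t)|$ vanishes wherever $d_f$ does. It is also at most $d_g$, so
\[
|g(s)-g(t)|\leq d(p(s),p(t))\leq d_g(s,t).
\]
The two bounds agree along any segment of $\cT_g$ issued from the root. Hence $\pi_g$ maps $[[s_*,s]]_g$ isometrically onto a geodesic from $x^1$ to $p(s)$, of length $g(s)-\min g$. Since $x^0=p(0)$ and $g(0)=0$, it follows that
\begin{equation}\label{E_label}
g=\ell\circ p,\qquad\text{where }\ \ell(x)=d(x,x^1)-d(x^0,x^1).
\end{equation}

The next lemma says that removing the points glued by one tree leaves a subset of the other tree.

\begin{lemma}\label{L_lift}
Let $(u,v)$ be $(f,g)$ or $(g,f)$, and let $Y=X\setminus p(A_v)$.
\begin{enumerate}[nosep,label=(\roman*)]
\item Each point of $Y$ has exactly one preimage under $\pi_u$, and the map $\pi_u^{-1}:Y\to\cT_u$ is continuous.
\item If $s,t\notin A_v$, then $\pi_u([[s,t]]_u)\subset Y$.
\end{enumerate}
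\end{lemma}

\begin{proof}
By (R2),
\begin{equation}\label{E_fibre}
\text{if } r\notin A_v \text{ and } p(r')=p(r), \text{ then } d_u(r,r')=0 .
\end{equation}
Every point of $Y$ is $p(r)$ for some $r\notin A_v$, so its only preimage is $p_u(r)$. If $y_n\to y$ in $Y$, then every limit point of $\pi_u^{-1}(y_n)$ in the compact space $\cT_u$ is a preimage of $y$. This proves (i).

By (T2), every point of $[[s,t]]_u$ is $p_u(r)$ for some $r\in A_u\cup\{s,t\}$, and this set is disjoint from $A_v$. By \eqref{E_fibre}, any other time $r'$ with $p(r')=p(r)$ lies in $A_u$, and hence not in $A_v$. So $p(r)\in Y$, which proves (ii).
\end{proof}

\subsection{Recovering the tree distances}

The following definitions involve only $(X,d,x^0,x^1)$. Let $U$ be the set of points $x$ joined to $x^1$ by a unique geodesic, let $\gamma_x$ be the range of this geodesic, and let
\[
\Gamma=\bigcup_{x\in U}\big(\gamma_x\setminus\{x,x^1\}\big).
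\]
For $x,y\in U$, put
\[
G(x,y)=d(x,x^1)+d(y,x^1)-2\operatorname{diam}(\gamma_x\cap\gamma_y).
\]
If there is an injective path $\alpha$ from $x$ to $y$ in $X\setminus\Gamma$, and it is unique up to reparametrization, put
\[
F(x,y)=V(\ell\circ\alpha).
\]

\begin{lemma}\label{L_dist}
For almost every $(s,t)$, both $F$ and $G$ are defined at $(p(s),p(t))$, and
\[
d_f(s,t)=F(p(s),p(t)),\qquad d_g(s,t)=G(p(s),p(t)).
\]
\end{lemma}

\begin{proof}
We first show that $\Gamma=p(A_g)$. If $p(r)\in U$, then uniqueness gives
\begin{equation}\label{E_geo}
\gamma_{p(r)}=\pi_g([[s_*,r]]_g),
\end{equation}
so $\Gamma\subset p(A_g)$ by (T2). Conversely, let $a\in A_g$, so that $g\geq g(a)$ on a nondegenerate arc with endpoint $a$. By (R3) and (R4), this arc contains some $r\notin A_g$ with $p(r)\in U$. By (T3), $p_g(a)$ lies on $[[s_*,r]]_g$. It is not an endpoint, since each endpoint has only one preimage under $p_g$. Hence $p(a)\in\Gamma$.

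By (R3)--(R5), we may now assume that $s,t$ are distinct times outside $A_f\cup A_g$, that $x=p(s)$ and $y=p(t)$ lie in $U$, and that $V(w_{s,t})=d_f(s,t)$.

By (R1), we also have $s_*\notin A_f$. Lemma~\ref{L_lift} with $u=g$ then shows that $\pi_g$ is injective on $[[s_*,s]]_g\cup[[s_*,t]]_g$. By \eqref{E_geo}, the set $\gamma_x\cap\gamma_y$ is therefore the isometric image of the common part of these two segments. The sum of their lengths, minus twice the length of their common part, is $d_g(s,t)$. So $G(x,y)=d_g(s,t)$.

Next, apply Lemma~\ref{L_lift} with $u=f$, for which $Y=X\setminus\Gamma$. It shows that $\pi_f$ maps $[[s,t]]_f$ injectively into $X\setminus\Gamma$, which provides an injective path from $x$ to $y$. Conversely, any injective path $\alpha$ from $x$ to $y$ in $X\setminus\Gamma$ lifts to the injective path $\pi_f^{-1}\circ\alpha$, which parametrizes $[[s,t]]_f$ by (T1). So $\alpha$ is unique up to reparametrization, and $\ell\circ\alpha$ is a reparametrization of $w_{s,t}$, by \eqref{E_label}. Hence $F(x,y)=V(w_{s,t})=d_f(s,t)$.
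\end{proof}

\subsection{Recovering the circle}

\begin{prop}\label{P_rigid}
If $h=(f,g)$ and $h'=(f',g')$ are regular and $\psi(h)=\psi(h')$, then $h'=h$ or $h'=R(h)$.
\end{prop}

\begin{proof}
Since $A_f\cap A_g=\varnothing$, the sum $\delta=d_f+d_g$ is a metric on $\bS$. As $\delta$ is continuous and $\bS$ is compact, it induces the usual topology. The same holds for $\delta'=d_{f'}+d_{g'}$.

Identify the two marked spaces with a single space $(X,d,\mu,x^0,x^1)$, and let $p,p':\bS\to X$ be the two projections. The functions $\ell,F,G$ are then common to both. Since $p_*\lambda=p'_*\lambda=\mu$, there is a pair $(T,T')$ of uniform random times with $p(T)=p'(T')$ a.s. To construct it, sample a point from $\mu$, and then sample each time from its conditional law given its image.

Let $(t_i,t'_i)_{i\geq1}$ be independent copies of $(T,T')$. Almost surely, both sequences $(t_i)$ and $(t'_i)$ are equidistributed in $\bS$. For $i\neq j$, both $(t_i,t_j)$ and $(t'_i,t'_j)$ have law $\lambda\otimes\lambda$. So Lemma~\ref{L_dist}, applied to $h$ and to $h'$, shows that a.s., for all $i,j$,
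\begin{equation}\label{E_match}
p(t_i)=p'(t'_i),\qquad d_f(t_i,t_j)=d_{f'}(t'_i,t'_j),\qquad d_g(t_i,t_j)=d_{g'}(t'_i,t'_j).
\end{equation}
Fix a realization with these properties.

The map $t_i\mapsto t'_i$ is an isometry between dense subsets of the compact spaces $(\bS,\delta)$ and $(\bS,\delta')$, so it extends to a homeomorphism $\sigma$ of $\bS$. By equidistribution, $\sigma$ preserves $\lambda$. By \eqref{E_match} and continuity,
\[
p=p'\circ\sigma,\qquad d_f(s,t)=d_{f'}(\sigma(s),\sigma(t))\quad\text{for all }s,t.
\]
In particular, $p'(\sigma(0))=x^0=p'(0)$, so $\sigma(0)=0$ by (R2) and (R3). Thus $\sigma$ restricts to a monotone bijection of $(0,1)$ that preserves Lebesgue measure, and so it is either $t\mapsto t$ or $t\mapsto1-t$. Finally,
\[
f(t)=d_f(0,t)=d_{f'}(0,\sigma(t))=f'(\sigma(t)),
\]
and $g=\ell\circ p=\ell\circ p'\circ\sigma=g'\circ\sigma$ by \eqref{E_label}. That is, $h=h'\circ\sigma$.
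\end{proof}

\subsection{Measurability}

The Lusin--Souslin theorem \cite[Corollary 15.2]{Kec} states that if a Borel map between Polish spaces is injective on a Borel set, then the image of that set is Borel, and so is the inverse map on this image.

\begin{proof}[Proof of Theorem~\ref{T_precise}]
By Lemma~\ref{L_regular}, there is a Borel set $B\subset\cS$ of regular pairs with $\Psn(B)=1$. Replacing $B$ by $B\cap R(B)$, we may assume that $R(B)=B$. By Proposition~\ref{P_rigid} and \eqref{E_flip}, the Borel map $\overline\psi$ is a bijection from $B$ onto $\psi(B)\times\{\pm1\}$. Hence this set is Borel, and so is the inverse bijection. Let $\phi$ be this inverse, extended by a constant elsewhere. Then (ii) holds on $B$, and (i) holds on $\psi(B)$, which is a Borel set of full $\Psp$-measure.
\end{proof}

\end{document}
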